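# The Measure of the Orthogonal Polynomials Related to Harmonic Chains: The Limit of Large Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orthogonality measure of an $N$-periodic chain consists of a weight function on $N$ bands and of Dirac masses in the gaps. We determine what becomes of each part as $N\to\infty$, when the period is cut from an arbitrary chain with bounded coefficients. The weight function carries the common part of the two measures seen from the two ends of the period, and the Dirac masses carry the rest. For the absolutely continuous part of the measure this holds for every chain and all large $N$. The singular continuous part passes entirely to the Dirac masses, outside a set of $N$ of density zero. For stationary chains the rule holds for the whole measure, outside such a set. Fibonacci chains are among the examples.

## 1. Introduction

The small vibrations of a semi-infinite chain of masses and springs, fastened to a wall, are described by a system of orthogonal polynomials. Their measure $\sigma$ records how the motion of the first mass is distributed over the frequencies. For a periodic chain the measure is known explicitly, by a computation going back to Geronimus (see [1,2]). Lang [3] derived it for chains with $N$ particles per period, in order to approach the quasiperiodic Fibonacci chain. It has the form

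$$\sigma_N=w_N(x)\,dx+\sigma_N^{\rm Dirac},\tag{1.1}$$

with a weight function $w_N$ on $N$ bands and at most one mass point in each gap. The limit $N\to\infty$ was left open in [3].

The sum (1.1) tends to $\sigma$, simply because more and more moments agree. The problem is to follow its two terms separately. Earlier work on growing periods concerns the bands rather than the weight they carry. Last [4] and Gesztesy and Simon [5] bounded the limiting length of the bands by the length of the absolutely continuous spectrum. Bruneau, Jakšić, Last and Pillet [6] showed that the length of the bands, and related conductances, tend to zero exactly when that spectrum is absent. This does not decide the fate of $w_N$, since bands of vanishing length can carry the whole measure (section 6). Approximation of the weight itself has been used with a fixed period and slowly varying coefficients, as in [7]. We assume no regularity.

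We find that the limit is decided by the two ends of the period. The first end sees $\sigma$. The last end sees the measure $\rho$ of the chain read backwards from there. With a coupling factor $\gamma$ defined below, the rule is

$$w_N\,dx\ \approx\ \sigma\wedge\gamma\rho,\qquad \sigma_N^{\rm Dirac}\ \approx\ (\sigma-\gamma\rho)_+ ,\tag{1.2}$$

where $\wedge$ denotes the largest measure lying below both. It is proved in the following three forms.

* For the *absolutely continuous part* it holds for every chain and all large $N$ (Theorem 1). If the recurrence coefficients are simply repeated, it reads $w_N\approx\min(w,w^{(N)})$. Here $w$ is the true weight and $w^{(N)}$ is that of the $N$-th associated polynomials.
* The *singular continuous part* of $\sigma$ goes to the Dirac masses, for every chain and all $N$ outside a set of density zero (Theorem 2). The exceptional set can thin out arbitrarily slowly.
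* For *stationary ergodic chains*, (1.2) holds almost surely for the whole measure, point masses included, outside a set of $N$ of density zero (Theorem 3).

For Fibonacci chains it follows that $\int w_N\,dx\to0$ along a set of density one, and also along the Fibonacci numbers. The integral equals $1$, however, whenever $N+1$ is a Fibonacci number. We give no rates of convergence. For non-stationary chains the share of a point mass of $\sigma$ is only bounded, not computed.

We now fix the notation. The spring $\kappa_n$ joins the masses $m_n$ and $m_{n+1}$, and the wall is at site $0$. Let $q_ne^{i\omega t}$ be the displacements, and put $x=\omega^2/2\omega_0^2$ with a reference frequency $\omega_0$. For $u_n=(-1)^{n-1}\sqrt{m_n}\,q_n$ the equations of motion are

$$a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1}=x\,u_n,\qquad a_n=\frac{\kappa_n}{2\omega_0^2\sqrt{m_nm_{n+1}}},\quad b_n=\frac{\kappa_{n-1}+\kappa_n}{2\omega_0^2m_n}.\tag{1.3}$$

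We only use the bounds

$$C^{-1}\le a_n\le C,\qquad |b_n|\le C,\tag{1.4}$$

so "chain" may be read as any Jacobi matrix $J$ obeying (1.4). The measure $\sigma$ is the spectral measure of $J$ at site $1$, and $w$ is the density of its absolutely continuous part. Moving the wall to site $N$ gives the weight $w^{(N)}$.

The period of the *$N$-periodic approximant*, $N\ge3$, consists of the *cell*, i.e. the sites $1,\dots,N-1$ of $J$, and one *junction site*. The junction has diagonal entry $b_N^*$. It is coupled by $a_N^-$ to the end of the cell and by $a_N^+$ to the beginning of the next cell. These three numbers are arbitrary within the bounds (1.4). We put

$$\gamma_N=(a_N^-/a_N^+)^2,\qquad v_N=\gamma_N\,(a_N/a_{N-1})^2\,w^{(N)},\qquad W_N=\int w_N\,dx .\tag{1.5}$$

Plain repetition of the coefficients gives $v_N=w^{(N)}$. Repetition of the masses $m_1,\dots,m_N$ with equal springs, as in [3], gives $\gamma_N=m_1/m_{N-1}$.

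All measures live on $[-3C,3C]$, and convergence of measures is weak unless stated otherwise. Subscripts $ac$, $sc$ and $s$ denote the absolutely continuous, singular continuous and singular parts. A sequence of integers $N\to\infty$ is called *admissible* if

* $a_{N+n}$ and $b_{N+n}$ converge for every $n\in\mathbb Z$, to the coefficients of a two-sided chain $\tilde J$;
* the junction parameters converge, so that $\gamma_N\to\gamma$;
* $w_N\,dx$ converges to a measure $\tau$.

Every sequence has an admissible subsequence. We write $\rho$ for the spectral measure, at site $-1$, of the half $n\le-1$ of $\tilde J$, and $\rho'$ for the density of $\rho_{ac}$.

Standard facts on Stieltjes transforms can be found in [8]. Two elementary facts on densities are also used. Given countably many sets of integers of density zero, there is one set of density zero containing all but finitely many elements of each. A bounded non-negative sequence has Cesàro limit zero exactly when it tends to zero along a set of density one.

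## 2. Green's functions of the cell and the periodic measure

We first rewrite the periodic measure in a form which treats the two ends of the cell alike. Let $J_N$ be the matrix of the cell, with eigenvalues $\xi_k$ and real normalized eigenvectors $\psi_k$. The two ends see the probability measures

$$\nu_N^L=\sum_k\alpha_k\delta_{\xi_k},\quad \nu_N^R=\sum_k\beta_k\delta_{\xi_k},\qquad \alpha_k=\psi_k(1)^2>0,\quad\beta_k=\psi_k(N-1)^2>0 .\tag{2.1}$$

Let $g_L$, $g_R$ and $t$ be the entries $(1,1)$, $(N-1,N-1)$ and $(1,N-1)$ of $(J_N-z)^{-1}$. Suppose a half-infinite chain is attached to the last site with coupling $a$, and that its own Green's function at its first site is $g$. By the Schur complement formula, the Green's function of the combined system at site $1$ is

$$g_L+\frac{t^2}{(a^2g)^{-1}-g_R}\,.\tag{2.2}$$

Let $\chi_N(z)=\int d\sigma_N(x)/(x-z)$, and drop the index of the junction parameters. For the periodic chain, (2.2) applies with $a=a^-$ and $1/g=b^*-z-(a^+)^2\chi_N$. Hence $X=(a^+)^2(\chi_N-g_L)$ solves

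$$X(D-X)=(a^+a^-t)^2,\qquad D=b^*-z-(a^+)^2g_L-(a^-)^2g_R .\tag{2.3}$$

Away from the $\xi_k$ the coefficients of this quadratic are locally bounded, and real on the real axis. So $\sigma_N$ has no singular part there, and

$$2\pi(a^+)^2\,w_N=\sqrt{\big(4(a^+a^-t)^2-D^2\big)_+}\ .\tag{2.4}$$

To find the masses, read the same periodic chain backwards from site $N-1$. Call its measure $\sigma_N^{\rm mir}$ and its transform $\chi_N^{\rm mir}$. Reflection exchanges $(a^+,g_L)$ with $(a^-,g_R)$, so $(a^-)^2(\chi_N^{\rm mir}-g_R)$ also solves (2.3). Both solutions vanish at infinity, whereas the two roots add up to $D\sim-z$. They therefore coincide.

Let $R$ be the limit of $(\xi_k-z)X$ as $z\to\xi_k$ vertically. The two expressions for $X$ give

$$R+(a^+)^2\alpha_k=(a^+)^2\sigma_N(\{\xi_k\})\ge0,\qquad R+(a^-)^2\beta_k=(a^-)^2\sigma_N^{\rm mir}(\{\xi_k\})\ge0 .$$

Since $(\xi_k-z)^2t^2\to\alpha_k\beta_k$, eq. (2.3) says that the product of these two numbers is zero. Hence

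$$\sigma_N^{\rm Dirac}=\sum_k(\alpha_k-\gamma_N\beta_k)_+\,\delta_{\xi_k}.\tag{2.5}$$

Eqs. (2.4) and (2.5) are the known formulae, (2.28b) and (4.3) of [3], in different variables.

The measures $\sigma_N$, $\nu_N^L$ and $\sigma$ have the same moments up to order $2N-3$. Thus $\sigma_N\to\sigma$ and $\nu_N^L\to\sigma$, and (2.5) gives

$$w_N\,dx-\nu_N^L\wedge\gamma_N\nu_N^R=\sigma_N-\nu_N^L\ \longrightarrow\ 0 .\tag{2.6}$$

Along an admissible sequence $\nu_N^R\to\rho$, again by the moments. We arrive at the upper bound

$$\tau\le\sigma\wedge\gamma\rho .\tag{2.7}$$

## 3. Value distribution and the absolutely continuous part

We now show that (2.7) is an equality for the absolutely continuous parts. On the absolutely continuous spectrum $w_N$ is an explicit function of slowly varying quantities and of one rapidly oscillating variable. We show *i)* that the former converge and *ii)* that the latter has a Cauchy distribution. In step *iii)* we average over it.

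Steps *i)* and *ii)* adapt the value distribution method of Breimesser and Pearson [9]. The identity $F=-\overline{\chi_\rho}$ in (3.3) is Remling's theorem [10, Theorem 1.4]. We need convergence in measure as well, and therefore give the argument in full.

Fix an admissible sequence. Let $\chi$, $\chi^{(N)}$ and $\chi_\rho$ be the Stieltjes transforms of $\sigma$, of the measure with the wall at site $N$, and of $\rho$. For real $x$ they denote boundary values from above. Let $\Sigma$ be the set where $\chi(x)$ is finite and ${\rm Im}\,\chi(x)=\pi w(x)>0$. The function

$$F_N=\big(z-b_N+a_N^2\chi^{(N)}\big)/a_{N-1}^2$$

maps the upper half-plane into itself, and $\gamma_N\,{\rm Im}\,F_N(x)=\pi v_N(x)$. Applying (2.2) to the original chain gives

$$F_N=-g_R+\frac{t^2}{g_L-\chi}\,.\tag{3.1}$$

In the upper half-plane $g_L\to\chi$, $g_R\to\chi_\rho$, and $F_N$ tends to a limit $F$. Also $t\to0$ there, because $|t|\le1/{\rm Im}\,z$ and the expansion of $t$ at infinity begins with $z^{-(N-1)}$.

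We use the following principle. If functions analytic and bounded by $1$ in the upper half-plane converge pointwise, then their boundary values converge weak-$*$ in $L^\infty$. This holds because the Poisson kernels span a dense subspace of $L^1$.

For $\epsilon>0$, split $\Sigma$ into countably many measurable sets $S$, each with a point $\zeta$ of the upper half-plane such that

$$|\chi(x)-\zeta|\le\epsilon\,{\rm Im}\,\zeta,\qquad x\in S.\tag{3.2}$$

*i)* Put $H_N=g_R+t^2/(\bar\zeta-g_L)$. This is the last diagonal entry of $(J_N-\bar\zeta^{-1}P_1-z)^{-1}$, where $P_1$ projects on site $1$. So $H_N$ maps the upper half-plane into itself, and $H_N\to\chi_\rho$.

For real $x\ne\xi_k$, the map $s\mapsto-g_R+t^2/(g_L-s)$ is an automorphism of the upper half-plane. It sends $\chi(x)$ to $F_N(x)$ and $\zeta$ to $-\overline{H_N(x)}$. By (3.2) these two images have pseudo-hyperbolic distance at most $\epsilon$ for $x\in S$.

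Let $f_N,e_N,f,e$ be the images of $F_N,H_N,F,\chi_\rho$ under $s\mapsto(s-i)/(s+i)$. Then $|f_N-\bar e_N|\le2\epsilon$ on $S$. By the principle above, $f_N\to f$, $e_N\to e$ and $f_Ne_N\to fe$ in the weak-$*$ sense. Hence $|f-\bar e|\le2\epsilon$ a.e. on $S$, and

$$\limsup\int_S|f_N|^2\le{\rm Re}\int_Sfe+2\epsilon|S|\le\int_S|f|^2+4\epsilon|S| .$$

Together with $f_N\to f$ weak-$*$, this gives $\limsup\int_S|f_N-f|^2\le4\epsilon|S|$. The functions $f$ and $e$ do not depend on $\zeta$. Summing over $S$ and letting $\epsilon\to0$, we find $f_N\to f=\bar e$ in $L^2(\Sigma)$. Since $F$ is finite a.e.,

$$F_N\to F=-\overline{\chi_\rho}\quad\text{and}\quad v_N\to\gamma\rho'\qquad\text{in measure on }\Sigma.\tag{3.3}$$

*ii)* For $x\in\Sigma$ put

$$y_N=\frac{{\rm Re}\,\chi-g_L}{{\rm Im}\,\chi},\qquad Z_N=\frac{y_N+i}{y_N-i}=\frac{g_L-\chi}{g_L-\bar\chi}\,.$$

On $S$, $Z_N$ differs by at most $2\epsilon$ from $(g_L-\zeta)/(g_L-\bar\zeta)$. The latter function is analytic and bounded by $1$ in the upper half-plane. It converges there to $(\chi-\zeta)/(\chi-\bar\zeta)$, whose modulus on $S$ is at most $\epsilon$. So for $j\ge1$ every weak-$*$ limit point of $Z_N^j$ is bounded by $(2j+1)\epsilon$ on $S$. As $\epsilon$ is arbitrary, $Z_N^j\to0$ weak-$*$ on $\Sigma$.

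Let $\Psi(x,y)$ be bounded, measurable in $x$, and continuous in $y$ with support in a fixed interval. Approximation by trigonometric polynomials in $Z_N$, with coefficients depending on $x$, gives

$$\int_\Sigma\Psi(x,y_N(x))\,dx\ \longrightarrow\ \int_\Sigma\int_{\mathbb R}\Psi(x,y)\,\frac{dy}{\pi(1+y^2)}\,dx .\tag{3.4}$$

*iii)* Insert $\chi-g_L=(y_N+i)\,{\rm Im}\,\chi$ into (3.1) and separate real and imaginary parts:

$$t^2=(1+y_N^2)\,{\rm Im}\,\chi\ {\rm Im}\,F_N,\qquad g_R=-{\rm Re}\,F_N-y_N\,{\rm Im}\,F_N .$$

Then (2.4) becomes, a.e. on $\Sigma$,

$$w_N=\tfrac12\sqrt{Q(y_N;w,v_N,\Delta_N)_+}\ ,\qquad Q(y;w,v,\Delta)=4wv(1+y^2)-\big(\Delta+(w+v)y\big)^2 .\tag{3.5}$$

Here $\pi(a^+)^2\Delta_N=b^*-x-(a^+)^2{\rm Re}\,\chi+(a^-)^2{\rm Re}\,F_N$. By (3.3), $\Delta_N$ converges in measure to some $\Delta$. In appendix A1 we show that the average over $y$ does not depend on $\Delta$:

$$\int_{\mathbb R}\tfrac12\sqrt{Q(y;w,v,\Delta)_+}\ \frac{dy}{\pi(1+y^2)}=\min(w,v).\tag{3.6}$$

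Take a continuous $\phi\ge0$, a constant $K$, and a continuous cutoff $0\le c(y)\le1$ of compact support. Then

$$\int\phi\,w_N\,dx\ \ge\ \int_\Sigma\phi\,c(y_N)\min(w_N,K)\,dx .$$

On the right insert (3.5). Replacing $v_N,\Delta_N$ by $\gamma\rho',\Delta$ causes an error which tends to zero, by dominated convergence. Now apply (3.4), let $K\to\infty$ and $c\uparrow1$, and use (3.6). The result is $\int\phi\,d\tau\ge\int\phi\min(w,\gamma\rho')\,dx$. With (2.7) and (3.3) we have proved:

**Theorem 1.** *For every chain and every admissible sequence, $\min(w,v_N)\to\min(w,\gamma\rho')$ in $L^1$, and*

$$\tau=\min(w,\gamma\rho')\,dx+\tau_s,\qquad 0\le\tau_s\le\sigma_s\wedge\gamma\rho_s .\tag{3.7}$$

*The Dirac parts converge to $\sigma-\tau$. In particular, if $\sigma$ is absolutely continuous, then as $N\to\infty$ through all integers*

$$w_N\,dx-\min(w,v_N)\,dx\to0,\qquad \sigma_N^{\rm Dirac}-(w-v_N)_+\,dx\to0 .\tag{3.8}$$

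## 4. Neighbouring periods and the singular continuous part

The term $\tau_s$ can be non-zero. We show that neighbouring periods compete for it, so that its continuous part is rarely present.

For a two-sided chain, let $\rho_n$ be the spectral measure, at site $n-1$, of the part to the left of a wall at site $n$. Let $u(z)$ solve (1.3) with ${\rm Im}\,z>0$ and be square-summable at $-\infty$. The Stieltjes transform of $\rho_n$ is $-u_{n-1}/(a_{n-1}u_n)$. The singular part of $\rho_n$ is carried by the set of $x$ for which this transform tends to infinity as $z\to x$ vertically.

Suppose $x$ lies in this set for two walls $n<n'$, and normalize $u_{n-1}=1$. Then $u$ converges to a non-zero solution at $x$ which vanishes at both $n$ and $n'$. This is impossible for $n'=n+1$. For larger $n'$ it makes $x$ an eigenvalue of the finite block between the walls, and there are only finitely many of these. Writing $\perp$ for mutual singularity, we get

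$$(\rho_n)_s\perp(\rho_{n+1})_s,\qquad (\rho_n)_{sc}\perp(\rho_{n'})_{sc}\quad(n\ne n').\tag{4.1}$$

The first relation is the familiar Aronszajn–Donoghue statement for two boundary conditions.

Now let the sequences $N,N+1,\dots,N+L$ all be admissible, with limits $\tau^0,\dots,\tau^L$. The measure $\rho$ belonging to $N+n$ is the measure $\rho_n$ of one and the same chain $\tilde J$. By (2.7) and (4.1), the measures $\tau^n_{sc}$ are mutually singular and each lies below $\sigma_{sc}$. This gives the sum rule

$$\tau^0_{sc}+\tau^1_{sc}+\dots+\tau^L_{sc}\le\sigma_{sc}.\tag{4.2}$$

To pass to densities, put $\eta_N=(w_N-\min(w,v_N))\,dx$. Along an admissible sequence $\eta_N\to\tau_s$. Let $x_1,x_2,\dots$ be the mass points of $\sigma$, and $s_k=\sum_{i>k}\sigma(\{x_i\})$. Choose continuous functions $0\le\phi_k\le1$ which vanish at $x_1,\dots,x_k$ and satisfy $\int(1-\phi_k)\,d\sigma_{sc}\le1/k$. Since $\tau\le\sigma$,

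$$\tau_{sc}(\mathbb R)-1/k\le\int\phi_k\,d\tau_s\le\tau_{sc}(\mathbb R)+s_k .\tag{4.3}$$

Let $\mathcal B_k$ be the set of $N$ with $\int\phi_k\,d\eta_N>s_k+1/k$. For fixed $L$, only finitely many windows $[N,N+L]$ contain more than $k$ elements of $\mathcal B_k$. Otherwise a subsequence would, by (4.3), produce $k+1$ measures $\tau^n_{sc}$ of mass at least $1/k$, contradicting (4.2). As $L$ is arbitrary, $\mathcal B_k$ has density zero.

Remove a set of density zero containing all but finitely many elements of each $\mathcal B_k$. Along the remaining integers, (4.3) gives $\tau_{sc}(\mathbb R)\le s_k+2/k$ for all $k$. Hence $\tau_{sc}=0$.

Most point masses can be removed too. Assume that

$$\frac1M\sum_{N\le M}\nu_N^R\ \longrightarrow\ \bar\rho ,\tag{4.4}$$

and let $\bar\rho(\{x_i\})=0$. For $j\ge1$ choose a continuous $0\le\phi\le1$ with $\phi(x_i)=1$ and $\int\phi\,d\sigma\le\sigma(\{x_i\})+1/j$. For any continuous $0\le\phi_0\le\phi$ with $\phi_0(x_i)=1$, eq. (2.6) and $\gamma_N\le C^4$ give

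$$\int\phi\,w_N\,dx\le\int(\phi-\phi_0)\,d\nu_N^L+C^4\!\int\phi_0\,d\nu_N^R+o(1)\le\frac1j+C^4\!\int\phi_0\,d\nu_N^R+o(1).$$

So the set of $N$ with $\int\phi\,w_N\,dx>2/j$ has upper density at most $2jC^4\int\phi_0\,d\bar\rho$. Shrinking the support of $\phi_0$ shows that its density is zero. Adding these countably many sets to the $\mathcal B_k$ forces $\tau(\{x_i\})=0$. We have proved:

**Theorem 2.** *Every chain obeys the sum rule (4.2). There is a set $\mathcal N$ of density one such that, for all admissible sequences in $\mathcal N$, the measure $\tau_s$ consists only of point masses at mass points of $\sigma$. If (4.4) holds, $\mathcal N$ can be chosen so that only common mass points of $\sigma$ and $\bar\rho$ occur.*

*In particular, suppose that $\sigma$ has no mass points, or that (4.4) holds and $\sigma$ shares none with $\bar\rho$. Then along $\mathcal N$*

$$w_N\,dx-\min(w,v_N)\,dx\to0,\qquad\sigma_N^{\rm Dirac}-\sigma_s-(w-v_N)_+\,dx\to0 .\tag{4.5}$$

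## 5. Resonances and the point part

It remains to treat a frequency at which both ends of the cell carry a localized mode. In this section the chain is two-sided, $\sigma$ belongs to its half $n\ge1$, and $\rho_n$ is defined as in section 4. We first prove that, along an admissible sequence,

$$\rho_N(\{x_0\})\to\rho(\{x_0\})\quad\text{implies}\quad\tau(\{x_0\})=\min\big(\sigma(\{x_0\}),\,\gamma\rho(\{x_0\})\big).\tag{5.1}$$

Put $p_L=\sigma(\{x_0\})$ and $p_R=\rho(\{x_0\})$. By (2.7) we may assume that both are positive.

Let $u^L$ be the eigenvector at $x_0$ of the half $n\ge1$, with $u_0^L=0$ and $u_1^L=1$. Its squared norm is $1/p_L$. For large $N$, let $u^R$ be the eigenvector at $x_0$ of the half $n\le N-1$, with $u_N^R=0$ and $u_{N-1}^R=1$. Its squared norm is $1/\rho_N(\{x_0\})\to1/p_R$. After a shift by $N$, $u^R$ converges pointwise to the eigenvector of the limit chain, whose squared norm is also $1/p_R$. So it converges in $\ell^2$. The restrictions of $u^L$ and $u^R$ to the cell therefore have squared norms tending to $1/p_L$ and $1/p_R$.

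Constancy of the Wronskian gives $a_0u_0^R=a_{N-1}u_N^L=:\lambda$, and $\lambda\to0$. For large $N$ we have $\lambda\ne0$, since otherwise $u_1^R=1/u_{N-1}^L$ would be unbounded. On the cell,

$$(J_N-x_0)u^L=-\lambda\,\delta_{N-1},\qquad(J_N-x_0)u^R=-\lambda\,\delta_1 ,\tag{5.2}$$

where $\delta_n$ is the unit vector at site $n$. Scalar products with $\psi_k$ show that $\xi_k\ne x_0$ and that

$$c_k:=\psi_k(1)\,\langle\psi_k,u^L\rangle=\psi_k(N-1)\,\langle\psi_k,u^R\rangle .\tag{5.3}$$

Let $I$ be an open interval around $x_0$ whose end points carry no mass of $\sigma$ or $\rho$. Let $P$ be the spectral projection of $J_N$ for $I$. By (5.2), $\|u^L-Pu^L\|\to0$. Hence

$$\sum_{\xi_k\in I}\big(\psi_k(1)-p_L\langle\psi_k,u^L\rangle\big)^2=\|P\delta_1-p_LPu^L\|^2\ \longrightarrow\ \sigma(I)-p_L .$$

The same holds at the other end. The Cauchy–Schwarz inequality and (5.3) now give

$$\sum_{\xi_k\in I}|\alpha_k-p_Lc_k|\le\sqrt{\sigma(I)-p_L}+o(1),\qquad\sum_{\xi_k\in I}|\beta_k-p_Rc_k|\le\sqrt{\rho(I)-p_R}+o(1).$$

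So $\limsup\sum_{\xi_k\in I}|\beta_k-(p_R/p_L)\alpha_k|$ tends to zero as $I$ shrinks to $x_0$. By (2.6), $\tau(I)=\lim\sum_{\xi_k\in I}\min(\alpha_k,\gamma_N\beta_k)$. This differs from $\min(1,\gamma p_R/p_L)\,\sigma(I)$ by an error which vanishes as $I$ shrinks. Thus (5.1) is proved.

Now let $\mathbb P$ be a probability measure on two-sided chains obeying (1.4), invariant and ergodic under the shift $T$. Put $\bar\rho=\mathbb E\rho_0$, and let $\mathcal F$ be the countable set of its mass points. By the ergodic theorem, almost surely the Cesàro means of $\rho_N$ tend to $\bar\rho$. So do those of $\nu_N^R$, which has the same moments up to order $2N-3$. Thus (4.4) holds.

By Lusin's theorem there are compact sets $K_j$ of chains, with $\mathbb P(K_j)\to1$, on which the maps $J\mapsto\rho_0'\in L^1$ and $J\mapsto\rho_0(\{x\})$, $x\in\mathcal F$, are continuous. Almost surely, for every $j$, the set of $N$ with $T^NJ\in K_j$ has density $\mathbb P(K_j)$.

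Fix such a chain. At a mass point $x_i\notin\mathcal F$ of $\sigma$, the Cesàro means of $\rho_N(\{x_i\})$ tend to zero, because $\bar\rho(\{x_i\})=0$. After removing another set of density zero from $\mathcal N$, we may assume $\rho_N(\{x_i\})\to0$ along $\mathcal N$ for all these points.

Take an admissible sequence in $\mathcal N$ with $T^NJ\in K_j$. We compare the parts of $\sigma\wedge\gamma_N\rho_N$ with those of $\tau$.

* The absolutely continuous parts converge in $L^1$ to $\tau_{ac}$, by continuity on $K_j$ and (3.7).
* The singular continuous parts are mutually singular by (4.1), and lie below $\sigma_{sc}$. Their masses therefore tend to zero, and $\tau_{sc}=0$ by Theorem 2.
* The mass at $x_i$ converges to $\tau(\{x_i\})$. This follows from (5.1) if $x_i\in\mathcal F$. Otherwise the limit is zero, as is $\tau(\{x_i\})$ by Theorem 2.

The point masses are dominated by those of $\sigma$, so $\sigma\wedge\gamma_N\rho_N\to\tau$ in total variation. Consequently $w_N\,dx-\sigma\wedge\gamma_N\rho_N\to0$ along a set of density $\mathbb P(K_j)$. Letting $j\to\infty$, the distance between these two measures, in a bounded metric for weak convergence, has Cesàro limit zero. We have proved:

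**Theorem 3.** *For almost every realization of a stationary ergodic chain, and any choice of junctions, there is a set of $N$ of density one along which*

$$w_N\,dx-\sigma\wedge\gamma_N\rho_N\to0,\qquad\sigma_N^{\rm Dirac}-(\sigma-\gamma_N\rho_N)_+\to0 .\tag{5.4}$$

## 6. General remarks and Fibonacci chain examples

We add three remarks.

*i)* If the cell is mirror symmetric and $\gamma_N=1$, then $\alpha_k=\beta_k$. By (2.5) there is no Dirac part, and $W_N=1$ however narrow the bands are.

*ii)* If $\sigma_{ac}\ne0$, then $\liminf W_N>0$. Indeed, $\rho'>0$ a.e. on $\Sigma$. Otherwise, by (3.3), $F+\chi_\rho$ would vanish on a set of positive measure, which is impossible for a map of the upper half-plane into itself. The claim then follows from (3.7). At the other extreme, if $\sigma$ is purely singular continuous, (4.2) gives

$$\limsup_{N\to\infty}\,(W_N+W_{N+1}+\dots+W_{N+L})\le1\qquad\text{for every }L.\tag{6.1}$$

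*iii)* Any constant value of $\gamma$ can be realized by a junction, after enlarging $C$. Moreover,

$$\frac{\alpha\beta}{\alpha+\beta}=\int_0^\infty\min(\alpha,\gamma\beta)\,\frac{2\,d\gamma}{(1+\gamma)^3}.$$

So for an admissible sequence with $\sigma_s\perp\rho_s$, eqs. (2.6) and (3.7) give

$$\sum_k\frac{\alpha_k\beta_k}{\alpha_k+\beta_k}\ \longrightarrow\ \int_\Sigma\frac{w\rho'}{w+\rho'}\,dx .$$

Sums of this kind give the heat current through a chain weakly coupled to two baths [11].

In the examples all springs equal $\kappa$ and $\omega_0^2=\kappa/m_0$. The masses are $m_n=r^{h(n)}m_0$, with a binary sequence $h$ and $r\ne1$. The approximants repeat the first $N$ masses, as in [3].

*a) One heavy atom.* Let $r>1$, $h(1)=1$, and $h(n)=0$ otherwise. Then $\gamma=r$, and $\rho$ is the mono-atomic measure, with density $w_0=\frac2\pi\sqrt{x(2-x)}$ on $[0,2]$. One step of the continued fraction gives

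$$w=\frac{r\,w_0}{1+4(r-1)\,x\,(rx-1)}\,.$$

By Theorem 1, $w_N\,dx$ tends to $r\,w_0\,dx$ on $[0,1/r]$ and to $w\,dx$ on $[1/r,2]$. The weight functions thus do not converge to the true weight. The missing density $w-rw_0$ on $[0,1/r]$ is supplied by the Dirac masses.

*b) The chain $101101101\dots$* For $r>1$ its measure has a mass point at $x_-=(1+r-\sqrt{r^2-r+1})/2r$, see [3, section 4]. For $N\equiv1\pmod3$ the cell is mirror symmetric, so $\tau=\sigma$ by remark *i)*. This point mass is therefore produced by the weight functions for one third of all $N$. The point masses in Theorems 2 and 3 cannot be omitted.

*c) Fibonacci chains.* Let $h(n)=\lfloor(n+1)/\varphi\rfloor-\lfloor n/\varphi\rfloor$, with $\varphi$ the golden mean, and let $N_k=1,2,3,5,\dots$ be the Fibonacci numbers. A Jacobi matrix with finitely many distinct entries and some absolutely continuous spectrum is eventually periodic [10, Theorem 1.1]. Hence $\sigma$ is singular. We do not need to know its type more precisely.

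In appendix A2 we show that (4.4) holds with a measure $\bar\rho$ without mass points. Theorem 2 then gives

$$W_N\to0\quad\text{and}\quad\sigma_N^{\rm Dirac}\to\sigma\qquad\text{along a set of density one.}\tag{6.2}$$

The same proof applies to the shifted chain, whose polynomials are the associated family $\hat S_n^{(r)}$ of [3].

The first $N_k-2$ letters of $h$ form a palindrome [12]. By remark *i)*, $W_N=1$ for $N=N_k-1$. Along these $N$, every limit chain has $\rho_0=\sigma$. The period $N=N_k$ corresponds to its next wall, so $\tau\le\sigma\wedge\gamma\rho_1$. This measure is zero by the first relation in (4.1), since $\sigma$ is singular. Thus

$$W_{N_k-1}=1,\qquad W_{N_k}\to0 .\tag{6.3}$$

Adding a single atom to the period moves, in the limit, the whole measure from the bands to the gaps.

*d) Sharpness of Theorem 2.* Choose integers $L_0=1,L_1,L_2,\dots$ such that each ratio $L_{k+1}/L_k$ is an integer $\ge3$. Let $h(n)$ be the parity of the largest $k$ for which $L_k$ divides $n$.

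For every $p\ge1$ and large $k$ we have $h(L_k+p)=h(p)$, while $h(L_k)$ alternates. So $h$ is not eventually periodic, and $\sigma$ is singular.

There are no mass points, by Gordon's argument (see [13]). Extend a solution with $q_0=0$ to an odd function, and $h$ to an even function with $h(0)=h(L_k)$. Then $h$ is $L_k$-periodic for $-L_k<n\le2L_k$. By the Cayley–Hamilton theorem, the vector $(q_{n+1},q_n)$ has length at least $|q_1|/2$ for one of $n=-L_k,L_k,2L_k$. As this holds for every $k$, the solution is not square-summable. Hence $\sigma$ is purely singular continuous.

The cell is mirror symmetric for every multiple $N$ of $L_k$ up to $L_{k+1}$, and $W_N=1$ for these $N$. So equality holds in (6.1). The exceptional periods make up a fraction of about $1/L_k$ or more of the integers up to $L_{k+1}$. Since $L_{k+1}$ may be arbitrarily large, no rate can be attached to "density zero" in Theorem 2.

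## Appendix

### A1. Derivation of eq. (3.6)

If $wv=0$, then $Q\le0$ and both sides vanish. Let $w,v>0$ and $w\ne v$. The polynomial

$$-Q(y)=(w-v)^2y^2+2\Delta(w+v)\,y+\Delta^2-4wv$$

has discriminant $16wv(\Delta^2+(w-v)^2)>0$, hence two real zeros. Let $G=\sqrt{-Q}$ be the branch behaving like $|w-v|\,y$ at infinity. It maps the upper half of the $y$-plane into itself, and ${\rm Im}\,G=\sqrt{Q_+}$ on the real axis. Its Poisson representation gives

$${\rm Im}\,G(i)=|w-v|+\int_{\mathbb R}\sqrt{Q_+}\ \frac{dy}{\pi(1+y^2)} .$$

By (3.5), $-Q(i)=(\Delta+i(w+v))^2$, so ${\rm Im}\,G(i)=w+v$. The integral is therefore $w+v-|w-v|=2\min(w,v)$.

The case $w=v$ follows by dominated convergence, since $Q\le4wv+2|\Delta|(w+v)|y|$.

### A2. The averaged measure of the Fibonacci chain has no mass points

Put $h_\theta(n)=\lfloor(n+1)/\varphi+\theta\rfloor-\lfloor n/\varphi+\theta\rfloor$ for $\theta\in\mathbb R/\mathbb Z$. The shift acts as $\theta\mapsto\theta+1/\varphi$. Each moment of the measure $\rho_0$ of this chain is a step function of $\theta$. By Weyl's equidistribution theorem, (4.4) holds with $\bar\rho=\int\rho_0\,d\theta$.

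Suppose $\bar\rho(\{x_0\})>0$. Let $\Theta$ be the set of $\theta$ for which a non-zero solution at $x_0$ is square-summable at $-\infty$ and vanishes at site $0$. Then $\Theta$ has positive measure. Also $x_0\ne0$, because at $x=0$ the displacements are linear in $n$.

The vector $(q_1,q_0)$ is mapped to $(q_{n+1},q_n)$ by

$$M_n(\theta)=R_n\cdots R_1,\qquad R_n=\begin{pmatrix}2(1-r^{h_\theta(n)}x_0)&-1\\1&0\end{pmatrix}.$$

A solution square-summable at $-\infty$ is unique up to a factor. So if $\theta$ and $\theta+n/\varphi$ both lie in $\Theta$, it vanishes at $0$ and at $n$, and $M_n(\theta)$ is upper triangular.

Write $M_n=M_n(0)$. The prefixes $P_k$ of $h$ of length $N_k$ obey $P_{k+1}=P_kP_{k-1}$, so $M_{N_{k+1}}=M_{N_{k-1}}M_{N_k}$. This recursion preserves the trace of the commutator of two consecutive matrices, which is the invariant of the trace map [14]. Evaluating it for the two one-site matrices gives

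$${\rm tr}\big(M_{N_k}M_{N_{k+1}}M_{N_k}^{-1}M_{N_{k+1}}^{-1}\big)=2+4(r-1)^2x_0^2\ne2 .\tag{A.1}$$

The distance from $n/\varphi$ to the integers is at least a constant times $1/n$. Hence there is $c>0$ such that $h_\theta=h$ on $1\le n\le N_{k+2}$ whenever $|\theta|<c/N_k$. Both $P_k$ and $P_{k+1}$ are followed in $h$ by $P_{k-1}$. For $0\le j\le N_{k-1}$ and $\theta$ in the interval $I$ of radius $c/N_k$ around $j/\varphi$, this implies

$$M_n(\theta)=M_jM_nM_j^{-1},\qquad n=N_k,\ N_{k+1}.\tag{A.2}$$

Let $\theta_0$ be a density point of $\Theta$. We can choose $j\le N_{k-1}$ so that $j/\varphi$ is within $O(1/N_k)$ of $\theta_0$. The translates of $I$ by $N_k/\varphi$ and $N_{k+1}/\varphi$ then also lie within $O(1/N_k)$ of $\theta_0$. For large $k$, $\Theta$ fills more than two thirds of each of these three intervals.

So for some $\theta\in I$, both $M_{N_k}(\theta)$ and $M_{N_{k+1}}(\theta)$ are upper triangular. Their commutator has trace $2$, which contradicts (A.1) and (A.2).
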